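\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{exmp}[theorem]{Example}
\newtheorem*{questions}{Open questions}

\newcommand{\eto}{\mathrel{\overset{\scriptscriptstyle=}{\rightarrow}}}
\newcommand{\cto}{\rightsquigarrow}
\newcommand{\bx}{\mathbin{\square}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Cor}{\mathrm{Cor}}

\begin{document}

\title{A Dold--Thom theorem for path homology and a singular description of $\Omega_*(G;R)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Path homology is the main homology theory of digraphs. However, its chains are cut out by linear conditions instead of being generated by singular maps, and it has lacked an interpretation in terms of the homotopy groups of digraphs.

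We prove a Dold--Thom theorem for path homology. To a digraph $G$ and a commutative ring $R$ we associate a digraph $D(G;R)$ containing $G$, whose vertices are configurations of modules on the vertices of $G$. The homotopy groups of $D(G;R)$ are the path homology groups $H^P_n(G;R)$, and the inclusion of $G$ induces the Hurewicz homomorphism.

The proof rests on a description of the path chains which holds for every digraph, dimension and ring: the elements of $\Omega_n(G;R)$ are exactly the images of the $n$-simplex under matrix-valued maps. We deduce a uniqueness theorem, which states that path homology is the only singular homology theory of digraphs with transfers. As an application, the rational path Betti numbers of a graph are determined by its homomorphism counts from planar graphs.
\end{abstract}

\section{Introduction}

Path homology was introduced by Grigor'yan, Lin, Muranov, and Yau~\cite{GLMY12}, who later developed an accompanying homotopy theory of digraphs~\cite{GLMY14}. It is homotopy invariant, satisfies analogues of the Eilenberg--Steenrod axioms~\cite{GJMY}, and has become a standard tool for studying directed networks. Nevertheless, two basic difficulties have made it hard to say what path homology measures.

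The first difficulty concerns the chains. The module $\Omega_n(G;R)$ is the solution set of a system of linear equations, and Burfitt and Cutler~\cite{BC} single out as a central problem that its elements are not generated by singular maps. Already $\Omega_3$ requires an infinite family of models, the trapezohedra. Their images were shown to generate by Grigor'yan~\cite{Grig} over a field for digraphs without double edges or multisquares, by Li and Shen~\cite{LS} over a field for all digraphs, and by Burfitt and Cutler over rings of characteristic $0$ or $2$. In arbitrary dimension, Fu and Ivanov~\cite{FI} constructed bases over a field when there are no multisquares, and the inductive elements of~\cite{BC} generate in characteristic $2$.

The second difficulty concerns the relationship with homotopy. A based digraph has homotopy groups $\pi_n(G)$~\cite{LWYZ,EIXYZ,LWY}, and there is a Hurewicz homomorphism $\pi_n(G)\to H^P_n(G;\mathbb{Z})$~\cite{LWY}. However, the Hurewicz theorem for these groups involves singular cubical homology~\cite{CK,KT}, which differs from path homology already in dimension $2$~\cite{BGJW}. Nor can one pass to a topological model, since Fu and Ivanov found a digraph whose integral and mod $2$ path homologies are not those of any one space.

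In this paper we address both difficulties by allowing a point of $G$ to be a module spread over its vertices. Write $u\eto v$ when $u=v$ or $u\to v$. Let $F$ be the free $R$-module with basis $b_0,b_1,\dots$, and let $\eta\colon F\to R$ take the coefficient of $b_0$. A \emph{configuration} on $G$ consists of submodules $B\subseteq W\subseteq F$, with $W$ finitely generated, $b_0\in W$ and $\eta(B)=0$, together with a decomposition
\[
W/B=\bigoplus_{v\in V_G}M^v .
\]
There is an edge from one configuration to another when $W\subseteq W'$, $B\subseteq B'$, and each $M^u$ is carried into $\bigoplus_{u\eto v}M'^{\,v}$. This defines a digraph $D(G;R)$, which contains $G$ as the configurations that place $Rb_0$ at a single vertex. Our main result is the following.

\begin{theorem}[Theorem~\ref{thm:DT}]\label{thm:introDT}
For every based digraph $G$, every commutative ring $R$ and every $n\geq1$, there is a natural isomorphism
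\[
\pi_n\bigl(D(G;R)\bigr)\cong H^P_n(G;R),
\]
under which the inclusion $G\to D(G;R)$ induces the Hurewicz homomorphism.
\end{theorem}

The definition of $D(G;R)$ uses only the edge relation of $G$. It mentions neither longer paths nor a differential. Thus path homology, in every dimension and with all of its dependence on $R$, can be recovered from the homotopy theory of digraphs. The classical constructions of Dold and Thom~\cite{DT} cannot be used for this purpose: Example~\ref{ex:monoid} shows that every commutative monoid, and so every symmetric product, fails in dimension $1$.

The proof begins with the chains. For an $R$-module $W$, let $G^W$ be the digraph whose vertices are the families $(P_v)_{v\in V_G}$ of orthogonal idempotent endomorphisms of $W$ with sum $1$, where $P\eto P'$ when $P'_vP_u=0$ unless $u\eto v$. We call a digraph map $X\to G^W$ a \emph{matrix-valued map} from $X$ to $G$. Let $\Delta^n$ be the transitive tournament on $0,\dots,n$.

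\begin{theorem}[Theorem~\ref{thm:singular}]\label{thm:introSing}
For every finite digraph $G$, every commutative ring $R$ and every $n\geq0$, the elements of $\Omega_n(G;R)$ are exactly the chains
\[
\sum_{v_0,\dots,v_n}\eta\bigl(P^n_{v_n}\cdots P^1_{v_1}P^0_{v_0}\,\xi\bigr)\,e_{v_0,\dots,v_n},
\]
with irregular paths discarded. Here $i\mapsto P^i$ is a digraph map $\Delta^n\to G^W$ for some finitely generated module $W$, $\xi\in W$, and $\eta\colon W\to R$ is linear.
\end{theorem}

So a single model suffices in each dimension, once the notion of a map is enlarged. Matrix-valued maps are instances of what we call \emph{correspondences} (Definition~\ref{def:corr}). Each correspondence induces a \emph{transfer} on path chains, and $\Omega_*(G;R)$ is isomorphic to the normalised singular complex of $G$ in the category of transfers. This characterises path homology.

\begin{theorem}[Theorem~\ref{thm:unique} and Corollary~\ref{cor:cubical}]
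The path chain complex is, up to natural chain homotopy equivalence, the only singular theory with transfers. It maps to every theory with transfers, uniquely up to homotopy. In particular, singular cubical homology becomes path homology when singular cubes are allowed to be correspondences.
\end{theorem}

The same formula for transfers has a consequence whose statement involves no new notions.

\begin{corollary}[Theorem~\ref{thm:quantum} and Corollary~\ref{cor:planar}]
Two finite graphs which receive equally many homomorphisms from each planar graph have the same rational path Betti numbers. More generally, these numbers agree for quantum isomorphic digraphs.
\end{corollary}

Several of the ideas have precedents in other settings. Configurations labelled by vector spaces appear in Segal's model of $K$-homology~\cite{Segal}. Robinson~\cite{Rob} expressed torsion products as homotopy groups of a category of modules equipped with a pair of maps, and our pairs $(\xi,\eta)$ play a similar role. Enlarging the morphisms in order to obtain a singular theory is the method of Suslin and Voevodsky~\cite{SV}. Matrix-valued maps are a reflexive version of the quantum and algebraic graph homomorphisms of~\cite{MR16,HMPS}, and the relationship between systems of idempotents and differential forms is close to that studied by Castiglioni and Corti\~nas~\cite{CC}. Simplicial modules were brought into path homology by Ivanov and Pavutnitskiy~\cite{IP}. To our knowledge, none of the four results above has appeared before. We do not claim that they provide a canonical basis of $\Omega_n(G;R)$ or a faster algorithm.

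Section~\ref{sec:simplicial} constructs a simplicial model of the path chains, and Section~\ref{sec:corr} develops correspondences and proves Theorem~\ref{thm:introSing}. The remaining sections can be read independently. Section~\ref{sec:DT} proves Theorem~\ref{thm:introDT}, Section~\ref{sec:unique} treats uniqueness, Section~\ref{sec:quantum} treats quantum isomorphism, and Section~\ref{sec:examples} contains examples.

\begin{questions}\leavevmode
\begin{enumerate}
\item Consider the configurations for which $W/B$ is generated by $N$ elements. How large must $N$ be for this subdigraph of $D(G;R)$ to carry all of $H^P_n(G;R)$?
\item What are the homotopy groups of $G^W$ when $W$ is free of infinite rank?
\item Does Theorem~\ref{thm:quantum} hold with coefficients in a finite field?
\end{enumerate}
\end{questions}

\section{Background}

We fix a nonzero commutative unital ring $R$ and often omit it from the notation. The digraph $G$ is finite unless we say otherwise.

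\subsection{Digraphs and their homotopy groups}\label{sec:homotopy}

A \emph{digraph} $X$ has a vertex set $V_X$ and a set of edges $x\to y$, which are ordered pairs of distinct vertices. A \emph{digraph map} is a function on vertices which preserves $\eto$. A set of vertices is identified with the subdigraph it induces. A poset is regarded as a digraph with $x\to y$ whenever $x<y$.

The \emph{box product} $X\bx Y$ has vertex set $V_X\times V_Y$, and its edges follow an edge in one coordinate while fixing the other. We write $I$ for $0\to1$, and powers of digraphs are box powers. Two maps $\varphi,\varphi'\colon X\to H$ are the ends of a map $X\bx I\to H$ exactly when $\varphi(x)\eto\varphi'(x)$ for all $x$. We then speak of a \emph{one-step homotopy}, and \emph{homotopy} is the equivalence relation that these generate. The digraphs $\Delta^n$ and $I^n$ are contractible.

Let $J$ be the digraph on $\mathbb{Z}$ with edges $2k\to2k\pm1$. For $n\geq1$, an \emph{$n$-sphere} in a based digraph $(H,*)$ is a map $J^n\to H$ which takes the value $*$ at all but finitely many vertices. The group $\pi_n(H)$ consists of the $n$-spheres modulo the equivalence relation generated by one-step homotopies between spheres. The product is given by placing spheres side by side. These are the cubical homotopy groups of~\cite{EIXYZ}, which agree with the groups of~\cite{LWYZ} and the sphere homotopy groups of~\cite{LWY}. They should not be confused with the higher groups originally proposed in~\cite{GLMY14}, which vanish~\cite{LWY}.

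\subsection{Path homology}

Let $\Lambda_n(V)$ be the free module on the tuples $e_{v_0,\dots,v_n}$ with $v_i\in V$. Deleting and repeating the entry $v_i$ define operators $d_i$ and $s_i$, which make $\Lambda_\bullet(V)$ a simplicial module. A tuple is \emph{irregular} if two consecutive entries agree. The quotient by the irregular tuples is a chain complex $\mathcal{R}_*(V)$ with differential $\partial=\sum(-1)^id_i$.

A tuple of vertices of $X$ is a \emph{walk} if $x_{i-1}\eto x_i$ for all $i$, and a regular walk is an \emph{allowed path}. Let $\W_n(X)\subseteq\Lambda_n(V_X)$ be the span of the walks, and let $\mathcal{A}_n(X)$ be its image in $\mathcal{R}_n(V_X)$. The \emph{path chains} are
\[
\Omega_n(X;R)=\{z\in\mathcal{A}_n(X)\mid\partial z\in\mathcal{A}_{n-1}(X)\},
\]
and their homology is the \emph{path homology} $H^P_*(X;R)$. Homotopic maps induce chain homotopic maps on $\Omega_*$~\cite[Theorem 3.3]{GLMY14}.

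The Hurewicz homomorphism sends a sphere $\varphi$ to the class of
\begin{equation}\label{eq:hurewicz}
\sum\det(x_1-x_0,\dots,x_n-x_{n-1})\,e_{\varphi(x_0),\dots,\varphi(x_n)},
\end{equation}
where the sum runs over the allowed $n$-paths of $J^n$. All but finitely many terms are irregular.

\subsection{Simplicial modules}

For a simplicial module $A$, let $C_*(A)$ be its normalised complex, the quotient by the degenerate elements. Thus $C_*(\Lambda_\bullet(V))=\mathcal{R}_*(V)$. We use the following standard facts, for which see~\cite[Chapter III.2]{GJ}.
\begin{enumerate}
\item[(S1)] The functor $C_*$ is exact. Each class in $C_n(A)$ has a unique representative in $\bigcap_{j\geq1}\ker d_j$, and $d_0$ takes this to the corresponding representative of its boundary.
\item[(S2)] The simplicial set $A$ is a Kan complex with homotopy groups $H_*(C_*(A))$.
\item[(S3)] For simplicial sets $L'\subseteq L$, the simplicial maps $L\to A$ vanishing on $L'$ correspond to the chain maps $C_*(L,L';R)\to C_*(A)$. Two of them are chain homotopic if and only if they are the ends of a simplicial map $L\times\Delta[1]\to A$ vanishing on $L'\times\Delta[1]$.
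\end{enumerate}

\section{A simplicial model for the path chain complex}\label{sec:simplicial}

Throughout this section $X$ is any digraph. We start from a known observation, a form of which is~\cite[Lemma 3.1]{BC}.

\begin{lemma}\label{lem:faces}
Let $z\in\Lambda_n(V_X)$ be a linear combination of allowed paths which represents an element of $\Omega_n(X)$. Then $d_iz\in\W_{n-1}(X)$ for every $i$.
\end{lemma}

\begin{proof}
Deleting $x_i$ from an allowed path gives either a walk, or a regular tuple in which $\eto$ fails between positions $i-1$ and $i$ and nowhere else. Tuples of the second kind determine $i$, so their contributions to $\partial z$ must vanish for each $i$ separately.
\end{proof}

Iterated faces of $z$ need not be combinations of walks. The next proposition shows that this can always be corrected by adding irregular terms.

\begin{definition}
Let $\K_n(X)$ consist of those $z\in\W_n(X)$ all of whose iterated faces lie in $\W_*(X)$. As degeneracies preserve walks, $\K_\bullet(X)$ is the largest simplicial submodule of $\Lambda_\bullet(V_X)$ contained in $\W_*(X)$.
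\end{definition}

\begin{proposition}\label{prop:K}
As subcomplexes of $\mathcal{R}_*(V_X)$, we have $C_*(\K_\bullet(X))=\Omega_*(X;R)$.
\end{proposition}

\begin{proof}
By (S1), $C_*(\K_\bullet(X))$ is a subcomplex of $\mathcal{R}_*(V_X)$. It lies in $\mathcal{A}_*(X)$, and hence in $\Omega_*(X)$.

For the converse, identify $\Lambda_n(V_X)$ with $R[V_X]^{\otimes(n+1)}$ and put
\[
\kappa(e_{x_0,\dots,x_n})=x_0\otimes(x_1-x_0)\otimes\dots\otimes(x_n-x_{n-1}).
\]
Expanding gives $\kappa=\sum_{\epsilon\in\{0,1\}^n}(-1)^{|\epsilon|}\theta_\epsilon^*$, where $\theta_\epsilon$ is the monotone self-map of $\{0,\dots,n\}$ with $\theta_\epsilon(0)=0$ and $\theta_\epsilon(j)=j-\epsilon_j$. The terms with $\epsilon\neq0$ are irregular, and $d_j\kappa=0$ for $j\geq1$. So $\kappa(z)$ is the representative of the class of $z$ described in (S1).

Let $z$ be as in Lemma~\ref{lem:faces}. We show by induction on $n$ that $\kappa(z)\in\K_n(X)$, the case $n=0$ being clear. Fix $\theta=\theta_\epsilon$ and $j\geq1$. If $\theta(j)-\theta(j-1)\leq1$, then every tuple occurring in $\theta^*z$ satisfies $\eto$ between positions $j-1$ and $j$. Otherwise $\theta(j-1)=j-2$ and $\theta(j)=j$. Then $\theta^*$ factors through $d_{j-1}$, and the two positions come from consecutive positions of $d_{j-1}z$, so the same conclusion follows from Lemma~\ref{lem:faces}. Hence $\kappa(z)\in\W_n(X)$. Its only possibly nonzero face is $d_0\kappa(z)=\kappa(\partial z)$, which lies in $\K_{n-1}(X)$ by induction.
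\end{proof}

\section{Correspondences and the structure of $\Omega_n(G;R)$}\label{sec:corr}

In this section we enlarge the class of digraph maps and identify the path chains with the resulting singular simplices.

\subsection{Correspondences and transfers}

A \emph{$G$-module} is a finitely generated $R$-module $M$ with a decomposition $M=\bigoplus_{v\in V_G}M^v$, whose projections we denote by $p_v$. A linear map $t$ between $G$-modules is \emph{short} if $p_vtp_u=0$ unless $u\eto v$.

\begin{definition}\label{def:corr}
A \emph{correspondence} $M\colon X\cto G$ assigns to each vertex $x$ of $X$ a $G$-module $M_x$, an element $\xi_x\in M_x$ and a linear map $\eta_x\colon M_x\to R$, and to each pair $x\eto y$ a short map $t_{xy}\colon M_x\to M_y$. These must satisfy the following conditions.
\begin{enumerate}
\item[(C1)] We have $t_{xx}=1$, $t_{xy}\xi_x=\xi_y$ and $\eta_yt_{xy}=\eta_x$.
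\item[(C2)] If $x\eto y\eto z$ and $x\eto y'\eto z$, then $t_{yz}t_{xy}=t_{y'z}t_{xy'}$.
\end{enumerate}
Its \emph{transfer} is the family of linear maps $M_\#\colon\W_n(X)\to\W_n(G)$ given by
\begin{equation}\label{eq:transfer}
M_\#(e_{x_0,\dots,x_n})=\sum_{v_0,\dots,v_n}\eta_{x_n}\bigl(p_{v_n}t_{x_{n-1}x_n}p_{v_{n-1}}\cdots t_{x_0x_1}p_{v_0}\xi_{x_0}\bigr)\,e_{v_0,\dots,v_n}.
\end{equation}
We write $\Cor(X,G)$ for the set of all transfers.
\end{definition}

A \emph{morphism} of correspondences is a family of linear maps $M_x\to M'_x$ compatible with the $p_v$, $t$, $\xi$ and $\eta$. If one exists, then $M_\#=M'_\#$. The scalar $\eta_x(\xi_x)$ is constant on each component of $X$ and is called the \emph{degree}. It is the sum of the coefficients in~\eqref{eq:transfer}.

A digraph map $\varphi$ is a correspondence of degree one, with $M_x=R$ placed at $\varphi(x)$, and its transfer is the usual induced map. A matrix-valued map, with a choice of $\xi$ and $\eta$, is a correspondence in which every $t_{xy}$ is the identity of the underlying module.

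\begin{lemma}\label{lem:chainmap}
A transfer restricts to a simplicial map $\K_\bullet(X)\to\K_\bullet(G)$, and so induces a chain map $\Omega_*(X)\to\Omega_*(G)$.
\end{lemma}

\begin{proof}
By (C1), $M_\#$ commutes with the degeneracies and with $d_0$ and $d_n$. For $0<i<n$, applying $d_i$ to~\eqref{eq:transfer} removes the factor $p_{v_i}$ and leaves $t_{x_ix_{i+1}}t_{x_{i-1}x_i}$ in its place. By (C2), this composite is independent of $x_i$, and it equals $t_{x_{i-1}x_{i+1}}$ if $x_{i-1}\eto x_{i+1}$. Thus, for a walk $\gamma$, the chain $d_iM_\#\gamma$ depends only on $d_i\gamma$, and it equals $M_\#d_i\gamma$ if $d_i\gamma$ is a walk. It follows that $d_iM_\#z=M_\#d_iz$ whenever both $z$ and $d_iz$ are combinations of walks. This proves the first claim, and the second follows from Proposition~\ref{prop:K}.
\end{proof}

\begin{lemma}\label{lem:category}
Linear combinations and composites of transfers are transfers. Hence the finite digraphs and their transfers form an $R$-linear category $\Cor$. Moreover, there is a linear map $f\mapsto f\bx I$ from $\Cor(X,G)$ to $\Cor(X\bx I,G\bx I)$, which is natural for digraph maps in $X$ and restricts to $f$ at both ends.
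\end{lemma}

\begin{proof}
Linear combinations are obtained by taking direct sums and scaling $\eta$. Given $M\colon X\cto Y$ and $N\colon Y\cto G$, put $L_x=\bigoplus_yM_x^y\otimes N_y$, with the $G$-module structure coming from $N$. Let $\xi_x=\sum_yp_y\xi_x\otimes\xi_y$, and for $m\in M_x^y$ and $a\in N_y$ let
\[
\eta_x(m\otimes a)=\eta_x(m)\eta_y(a),\qquad t_{xx'}(m\otimes a)=\sum_{y\eto y'}p_{y'}t_{xx'}m\otimes t_{yy'}a.
\]
These maps are short and satisfy (C1). Along $x\eto x'\eto x''$, the $y''$-component of the image of $m\otimes a$ is
\[
\sum_{y\eto y'\eto y''}p_{y''}t_{x'x''}p_{y'}t_{xx'}m\otimes t_{y'y''}t_{yy'}a.
\]
The second factor is independent of $y'$ by (C2) for $N$. The first factors sum to $p_{y''}t_{x'x''}t_{xx'}m$, which is independent of $x'$. So $L$ satisfies (C2), and expanding~\eqref{eq:transfer} gives $L_\#=N_\#M_\#$.

Finally, define $M\bx I$ at $(x,i)$ to be $M_x$, with $M_x^v$ placed at $(v,i)$, and use the same maps as for $M$. Its transfer takes a walk with entries $(x_k,i_k)$ to the chain obtained from $M_\#(e_{x_0,\dots,x_n})$ by replacing each $v_k$ with $(v_k,i_k)$. This depends only on $M_\#$ and has the stated properties.
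\end{proof}

\subsection{Couplings on coherent digraphs}

Write $x\leq y$ if there is a walk from $x$ to $y$. A set $Y$ of vertices is \emph{down-closed} if $x\leq y\in Y$ implies $x\in Y$.

\begin{definition}
A digraph $X$ is \emph{coherent} if $\leq$ is a partial order, each vertex lies above only finitely many others, and any two walks with the same endpoints are related through walks by the following moves: inserting or deleting a repetition, and changing one interior entry. We write $\N X$ for the nerve of the poset $(V_X,\leq)$.
\end{definition}

Finite posets and $J$ are coherent, as are down-closed subsets of coherent digraphs. Box products of coherent digraphs are also coherent, since steps in different factors can be interchanged by changing one entry. For a correspondence on a coherent digraph, (C1) and (C2) show that composing along any walk gives well defined maps $t_{xy}$ for all $x\leq y$.

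\begin{definition}
Let $X$ be coherent. A \emph{coupling} from $X$ to $G$ is a simplicial map $f\colon\N X\to\Lambda_\bullet(V_G)$ with the following property. If $\sigma=(x_0\leq\dots\leq x_n)$ and $x_{i-1}\to x_i$, then every tuple occurring in $f(\sigma)$ satisfies $v_{i-1}\eto v_i$.
\end{definition}

Applying formula~\eqref{eq:transfer} to all simplices of $\N X$ turns a correspondence $M$ into a coupling $f_M$. Every simplex is an iterated face of a walk, so $f_M$ and $M_\#$ determine one another.

\begin{proposition}\label{prop:universal}
Let $X$ be coherent and let $f$ be a coupling from $X$ to $G$. Then there is a correspondence $U$ with $f_U=f$. Moreover, if $Y\subseteq X$ is down-closed and $M\colon Y\cto G$ satisfies $f_M=f|_Y$, then there is a morphism $U|_Y\to M$.
\end{proposition}

\begin{proof}
Let $U_x$ be generated by symbols $\langle\sigma;v\rangle$, where $\sigma=(x_0\leq\dots\leq x_n)$ has $x_n\leq x$ and $v\in V_G^{n+1}$. We include the empty symbol, with $n=-1$, and take it as $\xi_x$. Impose the following relations.
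\begin{enumerate}
\item[(U1)] For $0\leq i\leq n$ and $w\in V_G^n$, we have $\langle d_i\sigma;w\rangle=\sum_{d_iv=w}\langle\sigma;v\rangle$.
\item[(U2)] We have $\langle\sigma;v\rangle=0$ if, for some $i$, either $x_{i-1}=x_i$ and $v_{i-1}\neq v_i$, or $x_{i-1}\to x_i$ and $v_{i-1}\eto v_i$ fails.
\end{enumerate}
A symbol with $x_{i-1}=x_i$ is either zero or equal to $\langle d_i\sigma;d_iv\rangle$. So $U_x$ is generated by the finitely many symbols with $\sigma$ strictly increasing.

Appending $x$ to $\sigma$ and $u$ to $v$ respects the relations and defines an endomorphism $p_u$ of $U_x$. We have $\sum_up_u=1$ by (U1) and $p_up_{u'}=0$ for $u\neq u'$ by (U2), so $U_x$ is a $G$-module. For $x\leq y$, let $t_{xy}$ send each symbol to itself. By (U2), it is short when $x\to y$.

Let $\eta_x\langle\sigma;v\rangle$ be the coefficient of $e_v$ in $f(\sigma)$, and let $\eta_x(\xi_x)$ be the sum of the coefficients of $f(x)$. This respects (U1) because $f$ commutes with faces. For $n=0$ we use here that $f(x_0)$ and $f(x)$ both have the same coefficient sum as $f(x_0\leq x)$. It respects (U2) because $f$ commutes with degeneracies and is a coupling. Thus $U$ is a correspondence, and $f_U=f$ by construction.

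Given $M$ and $x\in Y$, send $\xi_x$ to $\xi_x$ and $\langle\sigma;v\rangle$ to
\[
t_{x_nx}\,p_{v_n}t_{x_{n-1}x_n}\cdots t_{x_0x_1}p_{v_0}\xi_{x_0}\in M_x.
\]
This respects (U1) and (U2), and is compatible with $p_v$ and $t$. It is compatible with $\eta$ because $f_M=f|_Y$.
\end{proof}

From now on we identify $\Cor(X,G)$ with the module of couplings whenever $X$ is coherent. Precomposition with a digraph map of coherent digraphs is then pullback of simplicial maps. If $X$ is a finite poset, then every simplex of $\N X$ is a walk, and so
\begin{equation}\label{eq:poset}
\Cor(X,G)=\{\text{simplicial maps }\N X\to\K_\bullet(G)\}.
\end{equation}

\subsection{Path chains are singular simplices}

\begin{theorem}\label{thm:singular}
There are natural isomorphisms
\[
\Cor(\Delta^\bullet,G)\cong\K_\bullet(G)\qquad\text{and}\qquad C_*\bigl(\Cor(\Delta^\bullet,G)\bigr)\cong\Omega_*(G;R),
\]
given by evaluation on $e_{0,\dots,n}$. Every element of $\Cor(\Delta^n,G)$ is the transfer of a matrix-valued map with a choice of $\xi$ and $\eta$. Consequently, $\Omega_n(G;R)$ consists of exactly the chains described in Theorem~\ref{thm:introSing}.
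\end{theorem}

\begin{proof}
The isomorphisms follow from~\eqref{eq:poset} and Proposition~\ref{prop:K}. They are natural for transfers by Lemma~\ref{lem:chainmap}.

Let $M\colon\Delta^n\cto G$ be a correspondence and consider the $G$-module $W=M_0\oplus\dots\oplus M_n$. Let $\theta_i\colon W\to W$ be $t_{i-1,i}$ on $M_{i-1}$ and zero on the other summands. As $\theta_i^2=0$, the map $g_i=1+\theta_i$ is invertible. For $i<j$ we have
\[
g_j\cdots g_{i+1}=1+\sum_{i\leq a<b\leq j}t_{ab},
\]
where each $t_{ab}$ is extended by zero. This map is short, since $a\to b$ in $\Delta^n$ whenever $a<b$. Put $\gamma_i=g_i\cdots g_1$ and $P^i_v=\gamma_i^{-1}p_v\gamma_i$. Then $i\mapsto P^i$ is a digraph map $\Delta^n\to G^W$.

Take $\xi=\xi_0\in M_0$ and $\eta=\eta_n\,\mathrm{pr}_n\,\gamma_n$, where $\mathrm{pr}_n\colon W\to M_n$ is the projection. Then
\[
\eta\bigl(P^n_{v_n}\cdots P^0_{v_0}\xi\bigr)=\eta_n\,\mathrm{pr}_n\bigl(p_{v_n}g_np_{v_{n-1}}\cdots g_1p_{v_0}\xi_0\bigr).
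\]
The only term which reaches $M_n$ is the one that takes $\theta_i$ from every $g_i$. Its value is the coefficient of $e_{v_0,\dots,v_n}$ in $M_\#(e_{0,\dots,n})$, as required.
\end{proof}

\section{The Dold--Thom theorem}\label{sec:DT}

We prove Theorem~\ref{thm:introDT} in three steps. First we show that maps into $D(G;R)$ can be replaced by couplings. We then deform couplings on $J^n$ until they take values in $\K_\bullet(G)$, and finally apply the Dold--Kan correspondence.

\subsection{The configuration digraph}

Recall that $F$ is free on $b_0,b_1,\dots$ and that $\eta\colon F\to R$ takes the coefficient of $b_0$.

\begin{definition}
A vertex of $D(G)=D(G;R)$ is a pair of submodules $B\subseteq W\subseteq F$, with $W$ finitely generated, $b_0\in W$ and $\eta(B)=0$, together with a $G$-module structure on $W/B$. We declare $(W,B)\eto(W',B')$ when $W\subseteq W'$, $B\subseteq B'$, and the induced map $W/B\to W'/B'$ is short.
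\end{definition}

A digraph map $G\to G'$ pushes decompositions forward, which makes $D$ a functor. We embed $G$ in $D(G)$ by sending $v$ to $(Rb_0,0)$ placed at $v$. A base vertex $*$ of $G$ is thereby a base vertex of $D(G)$.

A digraph map $\varphi\colon X\to D(G)$ defines a correspondence of degree one. Its modules are the $W_x/B_x$, the element $\xi_x$ is the class of $b_0$, and $\eta_x$ is induced by $\eta$. The maps $t_{xy}$ are induced by inclusions, so (C1) and (C2) hold automatically. When $X$ is coherent we write $f_\varphi$ for the resulting coupling.

\begin{lemma}\label{lem:lift}
Let $X$ be coherent and the union of down-closed sets $S$ and $Y$. Suppose that the set $S^\uparrow=\{x\mid z\leq x\text{ for some }z\in S\}$ is finite. Let $f$ be a coupling of degree one from $X$ to $G$, and let $\psi\colon Y\to D(G)$ satisfy $f_\psi=f|_Y$. Then there is a digraph map $\varphi\colon X\to D(G)$ with $f_\varphi=f$ which agrees with $\psi$ outside $S^\uparrow$.
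\end{lemma}

\begin{proof}
Let $U$ be the correspondence given by Proposition~\ref{prop:universal}, let $N$ be the correspondence of $\psi$, and let $\rho\colon U|_Y\to N$ be a morphism. Put
\[
(M_x,\lambda_x)=\begin{cases}(U_x,1)&x\in S,\\(N_x,\rho_x)&x\notin S.\end{cases}
\]
For $x\eto y$, define $t^M_{xy}$ to be $t^U_{xy}$ if $y\in S$, to be $t^N_{xy}$ if $x\notin S$, and to be $\rho_yt^U_{xy}$ if $x\in S$ and $y\notin S$. As $S$ is down-closed, exactly one case applies. These maps are short and satisfy $t^M_{xy}\lambda_x=\lambda_yt^U_{xy}$.

It remains to realise the $M_x$ as subquotients of $F$. Let $W'_x$ be $Rb_0$ for $x\in S$, and the module $W$ of $\psi(x)$ for $x\notin S$. For $z\in S$ we have $U_z=R\xi_z\oplus\ker\eta_z$, because the degree is one. So we may choose a surjection $q_z\colon F_z\to\ker\eta_z$, where $F_z$ is spanned by finitely many of the basis vectors $b_1,b_2,\dots$. We take these sets of basis vectors to be pairwise disjoint and to avoid the finitely many which occur in the $W'_x$ with $x\in S^\uparrow$. Put
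\[
W_x=W'_x\oplus\bigoplus_{z\in S,\ z\leq x}F_z\subseteq F.
\]
Define $\pi_x\colon W_x\to M_x$ to be $\lambda_xt^U_{zx}q_z$ on $F_z$. On $W'_x$, let it send $b_0$ to $\xi_x$ if $x\in S$, and let it be the quotient map if $x\notin S$. Then $\pi_x$ is surjective, $\pi_xb_0=\xi_x$, and $\eta_x\pi_x=\eta$. Hence $W_x$ and $B_x=\ker\pi_x$ form a configuration $\varphi(x)$ with $W_x/B_x\cong M_x$.

If $x\eto y$, then $W_x\subseteq W_y$, and checking on each summand gives $\pi_y|_{W_x}=t^M_{xy}\pi_x$. So $B_x\subseteq B_y$ and the induced map is short. Thus $\varphi$ is a digraph map whose correspondence is $M$. As $\lambda$ is a morphism $U\to M$, we have $f_\varphi=f$. Outside $S^\uparrow$ no $F_z$ occurs, so $\varphi$ agrees with $\psi$ there.
\end{proof}

\subsection{Spherical couplings}

The intervals $\{z\mid x\leq z\leq y\}$ of $J^n$ are copies of the digraphs $I^d$, and we call them \emph{cubes}. Each simplex of $\N J^n$ lies in a smallest cube. Therefore a coupling on $J^n$, or on $J^n\bx I$, is the same as a family of couplings on its cubes which is compatible with restriction to faces.

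The \emph{constant} coupling is that of the constant map at $*$. A coupling on $J^n$ is \emph{spherical} if it is constant on all but finitely many cubes. It then has degree one. A \emph{one-step homotopy} of spherical couplings is a coupling on $J^n\bx I$ which is constant on $c\bx I$ for all but finitely many cubes $c$. Let $\Sigma_n(G)$ be the set of spherical couplings modulo the equivalence relation that these generate.

\begin{proposition}\label{prop:step1}
The assignment $\varphi\mapsto f_\varphi$ induces a bijection $\pi_n(D(G))\to\Sigma_n(G)$.
\end{proposition}

\begin{proof}
The map is well defined, since a one-step homotopy of spheres is a digraph map $J^n\bx I\to D(G)$. We apply Lemma~\ref{lem:lift} to $X=J^m$ with
\[
S=[-k,k]^m,\qquad Y=\{x\mid\textstyle\max_i|x_i|\geq k\},
\]
where $k$ is a large even integer. Both sets are down-closed, and $S^\uparrow=[-k-1,k+1]^m$.

For surjectivity take $m=n$. A spherical coupling is constant on $Y$ once $k$ is large, so we may take $\psi$ to be the constant map.

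For injectivity take $m=n+1$, and suppose that $f_\varphi$ and $f_{\varphi'}$ are joined by a chain of one-step homotopies. After inserting trivial homotopies, we may assume that their directions alternate. Stacking them gives a coupling $f$ on $J^n\bx J$. For large $k$, the set $Y$ is the union of the three down-closed sets
\[
\{x_{n+1}\leq-k\},\qquad\{x_{n+1}\geq k\},\qquad\{\textstyle\max_{i\leq n}|x_i|\geq k\},
\]
on which $f$ is respectively the pullback of $f_\varphi$, the pullback of $f_{\varphi'}$, and constant. Define $\psi$ on these sets by $\varphi$, $\varphi'$ and $*$. The definitions agree on overlaps for large $k$. Each edge and each simplex of $Y$ lies in any one of the sets that contains its last vertex, so $\psi$ is a digraph map with $f_\psi=f|_Y$. The lemma gives a map $J^n\bx J\to D(G)$ whose slices are spheres, and whose slices at $-k-2$ and $k+2$ are $\varphi$ and $\varphi'$.
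\end{proof}

\subsection{Straightening}

A coupling on $J^n$ is \emph{straight} if it takes values in $\K_\bullet(G)$. The coupling of a digraph map is usually not straight, since the diagonal of a square need not be an edge. To correct this we need two filling lemmas. A family of couplings on facets of a cube is \emph{compatible} if its members agree on intersections. The first lemma is the linear case of the fact that cubical groups with connections are Kan~\cite{Tonks}.

\begin{lemma}\label{lem:box}
A compatible family of couplings to $G$, given on all facets of $I^{m+1}$ except $\{x_{m+1}=0\}$, extends to a coupling on $I^{m+1}$.
\end{lemma}

\begin{proof}
List the given facets as $E_1,\dots,E_{2m+1}$, first the $\{x_i=1\}$ for $i\leq m+1$ and then the $\{x_i=0\}$ for $i\leq m$. Let $f_j$ be the coupling given on $E_j$. We define a retraction $r_j\colon I^{m+1}\to E_j$ as follows. If $E_j=\{x_i=1\}$, it replaces $x_i$ by $1$. If $E_j=\{x_i=0\}$, it replaces $x_i$ by $0$ and $x_{m+1}$ by $\max(x_i,x_{m+1})$. Each $r_j$ is a digraph map. It carries every earlier facet into itself, except that in the second case it carries $\{x_i=1\}$ into the earlier facet $\{x_{m+1}=1\}$.

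Put $g_0=0$ and $g_j=g_{j-1}+r_j^*(f_j-g_{j-1}|_{E_j})$. Suppose that $g_{j-1}$ restricts to $f_l$ on $E_l$ for all $l<j$. By compatibility, $f_j-g_{j-1}|_{E_j}$ vanishes on each $E_j\cap E_l$ with $l<j$, so its pullback along $r_j$ vanishes on each such $E_l$. Hence $g_j$ restricts to $f_l$ for all $l\leq j$, and $g_{2m+1}$ is the required extension.
\end{proof}

\begin{lemma}\label{lem:fill}
For $m\geq1$, a compatible family of couplings of degree one from the facets of $I^m$ to $I^d$ extends to a coupling from $I^m$ to $I^d$.
\end{lemma}

\begin{proof}
Let $(f_E)$ be the family, and let $a_j\colon I^d\to I^d$ replace the first $j$ coordinates by $1$. Then $a_0$ is the identity, $a_d$ is constant, and there is a one-step homotopy $H_j\colon I^d\bx I\to I^d$ from $a_{j-1}$ to $a_j$. As the degree is one, each $a_df_E$ is the coupling of the constant map at $(1,\dots,1)$. So this family extends.

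Suppose that the family $(a_jf_E)$ extends. Place such an extension on $I^m\times\{1\}$, and place $H_j\circ(f_E\bx I)$ on each $E\bx I$. By Lemma~\ref{lem:category} these couplings are compatible, so they extend to $I^{m+1}$ by Lemma~\ref{lem:box}. The restriction to $I^m\times\{0\}$ extends the family $(a_{j-1}f_E)$. The lemma follows by downward induction on $j$.
\end{proof}

\begin{proposition}\label{prop:straight}
Every class in $\Sigma_n(G)$ contains a straight coupling.
\end{proposition}

\begin{proof}
For a cube $c$ of $J^n$, let $\bar c$ be the poset $(c,\leq)$. It has the same nerve as $c$. We construct transfers of degree one
\[
\tau_c\in\Cor(\bar c,c),\qquad h_c\in\Cor(c\bx I,c),
\]
such that $h_c$ restricts to the identity on $c\times\{0\}$ and to $\tau_c$ on $c\times\{1\}$. We also require that, for each face $c'$ of $c$, they restrict to $\tau_{c'}$ and $h_{c'}$ followed by the inclusion $c'\to c$.

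If $c$ is a vertex, we use the unique digraph maps. Suppose that the transfers have been constructed for the proper faces of $c$. By~\eqref{eq:poset}, the $\tau_{c'}$ define a simplicial map from the boundary of $\N c$ to the simplicial subset of $\K_\bullet(c)$ consisting of the elements with coefficient sum $1$. As $c$ is contractible, Proposition~\ref{prop:K} and (S2) show that this subset is a contractible Kan complex. Hence the map extends to $\N c$, which gives $\tau_c$. Now $h_c$ is prescribed compatibly on all facets of the cube $c\bx I$, so it exists by Lemma~\ref{lem:fill}.

Let $f$ be a spherical coupling. The composites $f|_c\circ h_c$ are compatible with faces and so define a coupling on $J^n\bx I$. It is constant on $c\bx I$ whenever $f$ is constant on $c$, because $h_c$ has degree one. It is therefore a one-step homotopy from $f$ to the coupling with restrictions $f|_c\circ\tau_c$. These belong to $\Cor(\bar c,G)$, so they take values in $\K_\bullet(G)$ by~\eqref{eq:poset}.
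\end{proof}

\subsection{The main theorem}

Let $Q=[-k,k]^n\subseteq J^n$. Its nerve triangulates the solid cube, and the nondegenerate $n$-simplices are the allowed $n$-paths of $Q$. The fundamental chain of this triangulation is
\[
[Q]=\sum\det(x_1-x_0,\dots,x_n-x_{n-1})\,e_{x_0,\dots,x_n}.
\]
A coupling induces a chain map $f_*$ from the normalised chains of the nerve to $\mathcal{R}_*(V_G)$. It takes allowed paths into $\mathcal{A}_*(G)$, and it vanishes in positive dimensions wherever $f$ is constant. For a spherical coupling $f$ and large $k$, the chain $z(f)=f_*[Q]$ is therefore independent of $k$. It is allowed and has boundary zero, so it is a cycle of $\Omega_n(G)$.

\begin{proposition}\label{prop:step3}
The assignment $f\mapsto z(f)$ induces a bijection $\Sigma_n(G)\to H^P_n(G;R)$.
\end{proposition}

\begin{proof}
Let $h$ be a one-step homotopy from $f$ to $f'$. The fundamental chain of $\N(Q\bx I)$ is a combination of allowed paths. Its image under $h_*$ is allowed and, for large $k$, has boundary $\pm(z(f')-z(f))$. So this image lies in $\Omega_{n+1}(G)$, and the map is well defined.

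Consider the straight couplings which are constant on the boundary of $\N Q$ and outside it. After subtracting the constant coupling, they are the simplicial maps $\N Q\to\K_\bullet(G)$ which vanish on the boundary. By (S3) and Proposition~\ref{prop:K}, they correspond to the chain maps $C_*(\N Q,\partial\N Q;R)\to\Omega_*(G)$. The source is chain homotopy equivalent to $R$ in dimension $n$, generated by $[Q]$. Hence evaluation on $[Q]$ is a bijection from chain homotopy classes to $H^P_n(G;R)$. This proves surjectivity.

For injectivity, suppose that $z(f)$ and $z(f')$ are homologous. By Proposition~\ref{prop:straight} we may assume that $f$ and $f'$ are straight, and we take $k$ large. By the previous paragraph and (S3), they are the ends of a simplicial map $\N Q\times\Delta[1]\to\K_\bullet(G)$ which is constant on $\partial\N Q\times\Delta[1]$. Since $\N Q\times\Delta[1]=\N(Q\bx I)$, this is a coupling on $Q\bx I$. Extending it by the constant coupling gives a one-step homotopy from $f$ to $f'$.
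\end{proof}

\begin{theorem}\label{thm:DT}
Let $G$ be any based digraph and let $n\geq1$. Then $\varphi\mapsto z(f_\varphi)$ induces a natural isomorphism of groups
\[
\pi_n\bigl(D(G;R)\bigr)\cong H^P_n(G;R).
\]
Its composite with $\pi_n(G)\to\pi_n(D(G;R))$ is the Hurewicz homomorphism.
\end{theorem}

\begin{proof}
For finite $G$ the map is bijective by Propositions~\ref{prop:step1} and~\ref{prop:step3}. Placing two spheres side by side adds their cycles, so it is a homomorphism. Pushing forward decompositions along a digraph map applies that map to~\eqref{eq:transfer}, which gives naturality. If $\varphi$ takes values in $G$, then $z(f_\varphi)$ is the cycle~\eqref{eq:hurewicz}.

If $G$ is infinite, then each configuration is supported on finitely many vertices, as $W/B$ is finitely generated. So $D(G)$ is the directed union of its induced subdigraphs $D(G')$, where $G'$ runs over the finite induced subdigraphs containing $*$. Both sides of the isomorphism commute with these unions.
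\end{proof}

The same lemmas classify maps out of posets, without subdividing the source.

\begin{corollary}
Let $X$ be a finite poset. Then the homotopy classes of digraph maps $X\to D(G;R)$ correspond bijectively to the chain homotopy classes of augmentation-preserving chain maps $\Omega_*(X;R)\to\Omega_*(G;R)$.
\end{corollary}

\begin{proof}
The complex $\Omega_*(X)$ is the normalised complex of $\N X$. By~\eqref{eq:poset} and (S3), these chain maps are therefore the couplings of degree one. Each comes from a map $X\to D(G)$, by Lemma~\ref{lem:lift} with $S=X$ and $Y=\emptyset$. A one-step homotopy of maps gives a chain map $\Omega_*(X\bx I)\to\Omega_*(G)$ by Lemma~\ref{lem:chainmap}, and hence a chain homotopy.

Conversely, a chain homotopy between $f_\varphi$ and $f_{\varphi'}$ gives a coupling on $X\bx I$ by (S3). Pull it back along the map $J\to I$ which sends $t\leq0$ to $0$ and $t\geq1$ to $1$. Lemma~\ref{lem:lift}, with $S=X\times[-2,2]$ and $Y=X\times\{|t|\geq2\}$, then gives a homotopy from $\varphi$ to $\varphi'$.
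\end{proof}

Taking $X$ to be a vertex identifies the components of $D(G;R)$ with the classes of augmentation $1$ in $H^P_0(G;R)$. In particular, if $G$ is a poset whose nerve is a sphere of dimension $n\geq1$, then $D(G;R)$ is an explicit Eilenberg--Mac Lane digraph of type $K(R,n)$.

\section{A uniqueness theorem for path homology}\label{sec:unique}

Throughout this section all digraphs are finite, and $\mathrm{pt}$ is the digraph with one vertex.

\begin{definition}
A \emph{theory with transfers} is an $R$-linear functor $T$ from $\Cor$ to non-negatively graded chain complexes such that homotopic digraph maps induce the same map on homology, together with an identification of $H_*(T(\mathrm{pt}))$ with $R$ in dimension $0$. It is \emph{singular} if each $T_n$ is a direct summand of a direct sum of functors $\Cor(Y,-)$ with $Y$ contractible. A \emph{map} of theories is a natural chain map which respects the identifications.
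\end{definition}

\begin{theorem}\label{thm:unique}
The functor $\Omega_*(-;R)$ is a singular theory with transfers. For every theory with transfers $T$ there is a map of theories $\Omega_*\to T$, which is unique up to natural chain homotopy. If $T$ is singular, then this map is a natural chain homotopy equivalence.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:chainmap} and homotopy invariance, $\Omega_*$ is a theory with transfers. It is singular because $\Omega_n$ is a natural direct summand of $\Cor(\Delta^n,-)$, by Theorem~\ref{thm:singular} and (S1).

The rest follows by acyclic models~\cite{EM}. Let $\mathcal{M}\subseteq\Cor$ be the full subcategory of contractible digraphs. For $Y$ in $\mathcal{M}$, the map $Y\to\mathrm{pt}$ identifies $H_*(T(Y))$ with $R$. The composite of a transfer $Y\to Y'$ in $\mathcal{M}$ with $Y'\to\mathrm{pt}$ is its degree times the map $Y\to\mathrm{pt}$. Hence every theory restricts on $\mathcal{M}$ to a resolution of the same functor, which sends each object to $R$ and each transfer to its degree.

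If $P$ is singular, then by the Yoneda lemma each $P_n|_{\mathcal{M}}$ is projective, and natural transformations $P_n\to T_m$ correspond bijectively to their restrictions to $\mathcal{M}$. The comparison theorem for projective resolutions thus gives a map of theories $P\to T$, unique up to natural homotopy. Take $P=\Omega_*$. If $T$ is singular, then there is also a map $T\to\Omega_*$, and both composites are homotopic to identities by uniqueness.
\end{proof}

Let $T^\square_n(G)$ be the quotient of $\Cor(I^n,G)$ by the span of the transfers which factor through a coordinate projection $I^n\to I^{n-1}$. Give $T^\square_*(G)$ the usual cubical differential.

\begin{corollary}\label{cor:cubical}
The complex $T^\square_*(G)$ is naturally chain homotopy equivalent to $\Omega_*(G;R)$.
\end{corollary}

\begin{proof}
Let $r_i\colon I^n\to I^n$ replace $x_i$ by $1$. The $r_i^*$ are commuting idempotents whose images span the degenerate cubes. So $T^\square_n$ is the image of the idempotent $\prod_i(1-r_i^*)$ on $\Cor(I^n,-)$. As $\Cor(I^n,\mathrm{pt})=R$, the complex $T^\square_*(\mathrm{pt})$ is $R$ in dimension $0$. Given a one-step homotopy $H\colon G\bx I\to G'$, the prism operator $f\mapsto H\circ(f\bx I)$ preserves degenerate cubes and, with the usual signs, is a chain homotopy between the ends of $H$. Hence $T^\square$ is a singular theory with transfers, and Theorem~\ref{thm:unique} applies.
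\end{proof}

Some enlargement of the maps is unavoidable here. With linear combinations of digraph maps in place of transfers, the same proof shows that every singular theory is equivalent to the ordinary singular cubical complex, whose homology is not path homology~\cite{BGJW}.

\section{Invariance under quantum isomorphism}\label{sec:quantum}

Finite digraphs $G$ and $H$ are \emph{quantum isomorphic} if there is a unital $C^*$-algebra $A$ with a tracial state, and there are projections $P_{xv}\in A$ for $x\in V_G$ and $v\in V_H$, such that
\[
\sum_xP_{xv}=\sum_vP_{xv}=1
\]
and $P_{xu}P_{yv}=0$ whenever exactly one of $x\to y$ and $u\to v$ holds. For graphs, regarded as symmetric digraphs, this is the commuting-operator notion of~\cite{AMRSSV}, where it is shown to be strictly weaker than isomorphism.

\begin{theorem}\label{thm:quantum}
If $G$ and $H$ are quantum isomorphic, then for every $n$
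\[
\dim\Omega_n(G;\mathbb{Q})=\dim\Omega_n(H;\mathbb{Q}),\qquad\dim H^P_n(G;\mathbb{Q})=\dim H^P_n(H;\mathbb{Q}).
\]
\end{theorem}

\begin{proof}
These dimensions are unchanged by extending scalars, so we take $R=\mathbb{C}$. Following~\eqref{eq:transfer}, define maps of right $A$-modules between $\Lambda_n(V_G)\otimes A$ and $\Lambda_n(V_H)\otimes A$ by
\begin{align*}
\Phi(e_{x_0,\dots,x_n}\otimes a)&=\sum_ve_{v_0,\dots,v_n}\otimes P_{x_nv_n}\cdots P_{x_0v_0}\,a,\\
\Psi(e_{v_0,\dots,v_n}\otimes a)&=\sum_xe_{x_0,\dots,x_n}\otimes P_{x_0v_0}\cdots P_{x_nv_n}\,a.
\end{align*}
Projections with sum $1$ are mutually orthogonal. Hence $\Phi$ and $\Psi$ are simplicial, and the identities $\sum_vP_{x'v}P_{xv}=\delta_{xx'}$ and $\sum_xP_{xv'}P_{xv}=\delta_{vv'}$ show that they are mutually inverse. By the last condition on the projections and its adjoint, both maps preserve $\W_*\otimes A$.

Since $A$ is free over $\mathbb{C}$, the largest simplicial submodule inside $\W_*\otimes A$ is $\K_\bullet\otimes A$. So $\Phi$ restricts to an isomorphism $\K_\bullet(G)\otimes A\cong\K_\bullet(H)\otimes A$. By Proposition~\ref{prop:K}, we obtain an isomorphism $\Omega_*(G)\otimes A\cong\Omega_*(H)\otimes A$ of complexes of $A$-modules, and hence $H^P_n(G)\otimes A\cong H^P_n(H)\otimes A$. Finally, the trace shows that $A^r\cong A^s$ implies $r=s$.
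\end{proof}

Man\v{c}inska and Roberson~\cite{MR20} proved that two finite graphs are quantum isomorphic if and only if they receive the same number of homomorphisms from every planar graph. This gives the following.

\begin{corollary}\label{cor:planar}
The rational path Betti numbers of a finite graph are determined by its homomorphism counts from planar graphs. \qed
\end{corollary}

\section{Examples}\label{sec:examples}

The first example shows how the infinite family of $3$-dimensional generators in~\cite{Grig,LS,BC} arises from one simplex. The second shows that $D(G;R)$ cannot be replaced by a symmetric product.

\subsection{Trapezohedra as singular simplices}

\begin{exmp}
For $m\geq2$, the trapezohedron $\mathbb{T}_m$ has edges $T\to u_i$, $u_i\to v_i$, $u_i\to v_{i+1}$ and $v_i\to H$, with indices modulo $m$. Consider the augmented cellular chain complex of an $m$-gon,
\[
R\longrightarrow R^m\longrightarrow R^m\longrightarrow R,\qquad1\mapsto\sum_ia_i,\quad a_i\mapsto a'_i-a'_{i+1},\quad a'_i\mapsto1.
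\]
Place the first copy of $R$ at $T$, the basis vector $a_i$ at $u_i$, the basis vector $a'_i$ at $v_i$, and the last copy of $R$ at $H$. The three maps are short, and so are their composites, which vanish. With $\xi_0=1$ and $\eta_3$ the identity, we obtain a correspondence $\Delta^3\cto\mathbb{T}_m$. Its transfer sends $e_{0,1,2,3}$ to
\[
\sum_{i=1}^m\bigl(e_{T,u_i,v_i,H}-e_{T,u_i,v_{i+1},H}\bigr),
\]
which is the generator of $\Omega_3(\mathbb{T}_m;R)$. By Theorem~\ref{thm:singular}, this chain is also the image of $\Delta^3$ under a matrix-valued map of size $2m+2$.
\end{exmp}

\subsection{The failure of symmetric products}

\begin{exmp}\label{ex:monoid}
Let $G$ have the four edges from $u$ and $u'$ to $v$ and $v'$, with base vertex $u$. Let $\ell$ be the loop $u\to v\leftarrow u'\to v'\leftarrow u$. As $\Omega_2(G;\mathbb{Z})=0$, the Hurewicz image of $\ell$ has infinite order.

Suppose that $S$ is a digraph with a commutative addition $S\bx S\to S$ which has a neutral element, and that $\iota\colon G\to S$ sends $u$ to this element. Consider the following loop in $G\bx G$:
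\begin{multline*}
(u,u')\to(v,u')\to(v,v')\leftarrow(u',v')\leftarrow(u',u)\\
\to(v',u)\to(v',v)\leftarrow(u,v)\leftarrow(u,u').
\end{multline*}
Each of its projections runs once around $\ell$ in the same direction. So its image under $(x,y)\mapsto\iota(x)+\iota(y)$ is freely homotopic to $\iota_*(\ell)^2$. On the other hand, by commutativity this image consists of four walks of length $2$ from $\iota(u)+\iota(u')$ to $\iota(v)+\iota(v')$, traversed in alternating directions. Any two such walks bound an image of $I^2$, so the loop is null-homotopic.

Thus $\iota_*(\ell)^2=1$, and $\iota$ cannot induce the Hurewicz homomorphism. This rules out the infinite symmetric product and the reduced free abelian group on $G$, with any edges for which addition and the inclusion of $G$ are digraph maps. By contrast, Theorem~\ref{thm:DT} shows that $\pi_1(D(G;\mathbb{Z}))$ is infinite cyclic and generated by $\ell$.
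\end{exmp}

\end{document}
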